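\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\f}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\tP}{\tilde P}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Stable Lie III theorem in infinite dimensions\\ via Kan replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
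Adapting the Kan replacement of local Lie groupoids, we construct the higher
connected covers of mapping groups and diffeomorphism groups as Fr\'echet Lie
groups whose Lie algebra differs from the original one only by a direct factor.
We deduce that every central extension of a current algebra becomes integrable
once this factor is added, whatever its periods are. In particular, a locally
exponential Lie algebra can be integrable without being enlargeable, so the
period criterion does not decide Lie III. Finally, we determine the homotopy
types of connected commutative separable Fr\'echet Lie groups. They include
every $K(\Z,n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Lie III theorem says that every finite dimensional Lie algebra comes from a Lie
group. This paper is about the best known obstruction to it in infinite
dimensions. As in \cite{milnor84,neeb06}, a \emph{Lie group} is a manifold
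modelled on a real locally convex space, with smooth group operations. A
topological Lie algebra is \emph{integrable} if it is the Lie algebra of a Lie
group. A Lie group, or a local one, is \emph{locally exponential} if it has an
exponential function which is a local diffeomorphism at $0$. A Lie algebra is
\emph{locally exponential} if it belongs to such a local group, and
\emph{enlargeable} if it belongs to such a global group. Banach--Lie algebras
are locally exponential. So are the current algebras $C^\infty(M,\fk)$, with $M$
compact and $\dim\fk<\infty$, and their central extensions by $\R$.

Van Est and Korthagen \cite{ek} found a Banach--Lie algebra which is not
enlargeable, and Douady and Lazard \cite{dl} found others. The cause is $\pi_2$.
A central extension of the Lie algebra $\h$ of a Lie group $H$ is given by a
closed invariant $2$-form on $H$, and the periods of this form over spheres need
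not be discrete. The general result is that a locally exponential Lie algebra is
enlargeable if and only if its period group is discrete
\cite[Section VI.1]{neeb06}, \cite{gn}.

However, the integrability problem, which is (FP3) in Neeb's list of fundamental
problems \cite{neeb06}, asks for an arbitrary Lie group. Outside the Banach
category the period criterion does not address this. Indeed, Han and Saluta
\cite{hs} recently showed that a Lie group with a complete model space need not
have an exponential function at all. So one has to ask:
\begin{quote}
\emph{Do non-discrete periods obstruct Lie III? Equivalently, is every
integrable locally exponential Lie algebra enlargeable?}
\end{quote}
As far as I know this question has been open. We show that the answer is no.

Our method comes from the parallel problem for Lie algebroids. Zhu
\cite{zhu,zhukan} completes a local Lie groupoid by a smooth version of
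Quillen's small object argument, the \emph{Kan replacement}. The result has the
same Lie algebroid, and its source fibres are $2$-connected. It is an \'etale
stack and in general not a manifold. In the same spirit, Wockel and Zhu
\cite{wz} integrate central extensions with arbitrary periods to \'etale Lie
$2$-groups. If one insists on Lie groups, it is known that every Banach--Lie
algebra is a \emph{quotient} of an enlargeable one \cite{sw}.

We run the Kan replacement in such a way that its result is a Lie group. This
works for a class that we call \emph{Rellich groups} (Definition
\ref{def:rellich}). It contains the finite dimensional Lie groups $K$ and, for
$M$ a closed manifold, the groups $\Diff(M)$ and $C^r(M,K)$ with
$1\le r\le\infty$.

\begin{thm}\label{thm:cover}
Let $H$ be a Rellich group, $P$ the realization of a countable simplicial group,
and $\phi:P\to H$ a continuous homomorphism. Then there are a Lie group $F$,
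modelled on a nuclear Fr\'echet space and with $\exp:\f\to F$ a diffeomorphism,
a second countable Fr\'echet Lie group $G$, and an injective smooth homomorphism
$\Psi:G\to H\times F$ such that
\begin{enumerate}
\item[(i)] $\Psi$ induces an isomorphism of topological Lie algebras
$\g\cong\h\times\f$;
\item[(ii)] $G$ is weakly equivalent to $P$ as a group, and the resulting
isomorphisms $\pi_k(G)\cong\pi_k(P)$ commute with the maps to $\pi_k(H)$.
\end{enumerate}
If $H$ is trivial and $P$ is commutative, then $F$ and $G$ can be taken
commutative. In either version, one $F$ serves for any countable family of data
$(H,P,\phi)$.
\end{thm}

Thus every $k$-connected cover of $H$, and also a contractible cover, is a Lie
group with Lie algebra $\h\times\f$. No sphere is left to carry a period, and we
obtain

\begin{thm}[Stable Lie III]\label{thm:lie3}
Let $H$ be a Rellich group. There is a Lie algebra $\f$ as above with the
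following property. Let $\fa$ be a Fr\'echet space with a smooth linear action
of $H$, for example the trivial action. Let $\hat\h=\fa\oplus_\omega\h$ be the
extension given by any continuous $2$-cocycle $\omega$. Then $\hat\h\times\f$ is
the Lie algebra of a contractible Fr\'echet Lie group.
\end{thm}

\begin{thm}\label{thm:notenl}
There is a locally exponential nuclear Fr\'echet Lie algebra which is integrable
and not enlargeable. Moreover, the non-integrable Banach--Lie algebra of van Est
and Korthagen is a direct factor of an integrable Lie algebra.
\end{thm}

The factor $\f$ cannot be dropped from Theorem \ref{thm:lie3} in general (Remark
\ref{rk:sharp}). I do not know whether it can be dropped for smooth loop
algebras, or whether the theorem holds for every Banach--Lie group $H$. In
particular we settle the question above, and do not characterize all integrable
Lie algebras.

How can $\Psi$ change the homotopy type and keep the Lie algebra? We grow a
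compact subset of an ambient group by adding the missing products, as in the Kan
replacement. After each step we replace the singular set so obtained by a small
neighbourhood, and push the new points into new directions, where they satisfy
no relations. Because of the neighbourhoods, the limit is a manifold with the
full tangent space. Because there are no relations, its homotopy type stays
under our control. The map $\Psi$ is in general not a local diffeomorphism,
which is possible since the inverse function theorem fails in Fr\'echet spaces.

The commutative version answers a second question. A connected commutative Lie
group which is regular in Milnor's sense is a quotient of its Lie algebra by a
discrete subgroup \cite{mt,gl}, so it is aspherical. The smooth commutative
models of $K(\Z,n)$ used for higher gerbes are generalized spaces \cite{gajer},
and I know of no earlier commutative Fr\'echet Lie group with $\pi_2\neq0$.

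\begin{thm}\label{thm:comm}
A space is weakly equivalent to a connected commutative separable Fr\'echet Lie
group if and only if it is weakly equivalent to $\prod_{k\ge1}K(A_k,k)$ for some
countable abelian groups $A_k$. The Lie group can be taken to be an open subset
of a nuclear Fr\'echet space.
\end{thm}

Besides the Kan replacement, we borrow the following ideas. Building a group of
prescribed homotopy type out of words goes back to Milnor \cite{milnor56}, and
Zarichnyi \cite{zar} showed that free topological groups can be topological
manifolds. Lemma \ref{lemma:magnus} is the argument of Magnus \cite{magnus}. Our
triangular coordinates imitate the usual counterexamples to the inverse function
theorem; compare \cite{lz}.

\section{Technical tools}

This section collects the results that we quote and proves three lemmas.

\subsection{Lie groups and extensions}

A map between open subsets of locally convex spaces is \emph{smooth} if it is
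continuous and all iterated directional derivatives exist and are jointly
continuous in the point and the directions. On Banach spaces this is the usual
notion. We use two results of Lie theory. The first assumes neither regularity
nor an exponential function.

\begin{thm}[\cite{neeb04}; \cite{neeb02} for the trivial action]\label{thm:neeb}
Let $G$ be a connected Lie group with $\pi_1(G)=\pi_2(G)=0$, acting smoothly and
linearly on a Fr\'echet space $\fa$. For every continuous $2$-cocycle
$\omega:\g\times\g\to\fa$ there is a Lie group extension $\fa\to\hat G\to G$
which is a smooth principal bundle and has Lie algebra $\fa\oplus_\omega\g$.
\end{thm}

\begin{thm}[Integral subgroups, {\cite[Section IV.4]{neeb06}}, \cite{gn}]
\label{thm:sub}
A closed locally exponential subalgebra of an enlargeable Lie algebra is
enlargeable.
\end{thm}

We also use standard facts on absolute neighbourhood retracts (ANRs)
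\cite{hu,palais}. A map from a closed subset of a metric space to an ANR extends
to a neighbourhood. Finite CW complexes and metrizable Fr\'echet manifolds are
ANRs. A separable ANR has the homotopy type of a countable CW complex, so its
homotopy groups are countable.

The realization of a countable simplicial group is a topological group and a
countable CW complex \cite{milnor57}. Two topological groups are \emph{weakly
equivalent as groups} if their singular complexes are joined by a chain of
homomorphisms of simplicial groups which are weak equivalences.

\subsection{Rellich groups}

\begin{defi}\label{def:rellich}
A second countable Fr\'echet Lie group $H$ is a \emph{Rellich group} if it is a
subgroup of a metrizable topological group $H_0$ such that
\begin{enumerate}
\item[(R1)] $H_0$ is an ANR, and the inclusion $H\to H_0$ is continuous and a
weak homotopy equivalence;
\item[(R2)] some neighbourhood of $1$ in $H$ has compact closure in $H_0$;
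\item[(R3)] there is a continuous injection $\rho$ of $H_0$ into a separable
Banach space $B$ whose restriction to $H$ is smooth.
\end{enumerate}
\end{defi}

\begin{ep}\label{ep:rellich}
Let $K$ be a second countable finite dimensional Lie group and $M$ a closed
manifold, and embed both in some $\R^d$. The following triples $(H,H_0,B)$
satisfy the definition, where $1\le r\le\infty$:
\[
\begin{gathered}
(K,\,K,\,\R^d),\qquad \big(C^r(M,K),\,C^0(M,K),\,C^0(M,\R^d)\big),\\
\big(\Diff(M),\,\Diff^1(M),\,C^0(M,\R^d)\big).
\end{gathered}
\]
In each case $H_0$ is a metrizable Banach manifold, and $H\to H_0$ is a weak
equivalence by smoothing. Condition (R2) is the Arzel\`a--Ascoli theorem, and
$\rho$ is composition with the embedding.
\end{ep}

From now on we fix $H$, $P$ and $\phi$ as in Theorem \ref{thm:cover}. We replace
$\phi$ by a fibration:
\[
\tP=\{(p,\gamma)\in P\times C^0([0,1],H_0):\gamma(0)=\phi(p)\},
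\qquad q(p,\gamma)=\gamma(1).
\]
Then $\tP$ is a topological group, and $q:\tP\to H_0$ is a homomorphism and a
fibration. Constant paths give a homomorphism $P\to\tP$ over $H_0$ which is a
homotopy equivalence.

\begin{lemma}\label{lemma:lift}
(a) Let $T$ be a metric space, $Y\subset T$ compact, and $s:T\to H_0$
continuous. Every continuous lift $Y\to\tP$ of $s|_Y$ extends to a continuous
lift of $s$ on a neighbourhood of $Y$.

(b) Let $\tau:D^k\to\tP$ be continuous, and suppose that $q\tau|_{S^{k-1}}$ is a
continuous map into $H$. Then $\tau$ is homotopic relative to $S^{k-1}$ to a map
$\tau'$ such that $q\tau'$ is a continuous map into $H$.
\end{lemma}

\begin{proof}
(a) The first component of the lift has its image in a finite subcomplex of $P$.
Hence it extends to a map $p:N\to P$ on a neighbourhood $N$ of $Y$. The second
component is a map $Y\times[0,1]\to H_0$. Extend it by $\phi p$ on
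$N\times\{0\}$ and by $s$ on $N\times\{1\}$. It is now defined on a closed
subset of $N\times[0,1]$, so by (R1) it extends to a neighbourhood of that
subset. This neighbourhood contains $N'\times[0,1]$ for some neighbourhood $N'$
of $Y$.

(b) Since $H\to H_0$ is a weak equivalence, $q\tau$ is homotopic relative to
$S^{k-1}$ to a continuous map into $H$. Lift this homotopy through the fibration
$q$, keeping it stationary on $S^{k-1}$.
\end{proof}

\subsection{Algebras of words}

Take letters $e_{n,i}$ for $n,i\ge1$. We say that $e_{n,i}$ has \emph{level}
$n$, and call it even or odd according to $i$. For a non-empty word $w$, let
$|w|$ be its length, and let $\lambda(w)$ be the product of the numbers
$2^{n+i+1}$ over its letters. The level of $w$ is the largest level of its
letters. Since $\sum_{n,i}2^{-n-i-1}=1/2$, we have $\sum_w\lambda(w)^{-1}=1$.
For a real formal series $a=\sum a_ww$ without constant term, put
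\[
\|a\|_j=\sum_w|a_w|\,\frac{\lambda(w)^j}{|w|!},\qquad j=0,1,2,\dots
\]
Let $W_{n,j}$ be the Banach space of series in words of level $\le n$ with
$\|a\|_j<\infty$. Let $W_n=\bigcap_jW_{n,j}$, a Fr\'echet space, and let
$V_n\subset W_n$ consist of the series in words of level exactly $n$. We write
$a_n$ for the part of $a$ of level $n$, and $a_{\le n}=a_1+\dots+a_n$. Finally
let $\hat W=\prod_nV_n$.

The closed balls of $W_{n,1}$ are compact in $W_{n,0}$. Indeed they are closed
by Fatou's lemma, and they are totally bounded because only finitely many words
have $\lambda(w)$ below a given bound.

We treat two cases together. In the \emph{free case} the product of series is
given by concatenation of words. In the \emph{commutative case} all products are
zero, $H=H_0$ is trivial, and $P$ is commutative. A multinomial coefficient with
$k$ positive entries is at least $k!$. Therefore in both cases
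\begin{equation}\label{eq:prod}
\|a^{(1)}\cdots a^{(k)}\|_j\le\frac1{k!}\,\|a^{(1)}\|_j\cdots\|a^{(k)}\|_j .
\end{equation}
It follows that $W_{n,j}$ and $W_n$ are groups with neutral element $0$, with
product and inverse
\[
a*b=a+b+ab,\qquad \bar a=\sum_{k\ge1}(-a)^k .
\]
This is the multiplication of the elements $1+a$. The truncations
$a\mapsto a_{\le n}$ are homomorphisms, so $\hat W=\varprojlim W_n$ is a group
too.

\begin{lemma}\label{lemma:magnus}
Let $I$ be a set. For $s\in I$ let $a(s)\in W_{n,0}$, and let $b(s)\in V_{n+1}$
be a series in words of length one. Suppose that for every finite $J\subset I$
and $s\in J$, some letter occurs in $b(s)$ and in no other $b(s')$ with
$s'\in J$. Then the subgroup of $W_{n+1,0}$ generated by $W_{n,0}$ and the
elements $a(s)*b(s)$ is the free product of $W_{n,0}$ and the free group on $I$.
In the commutative case it is the direct sum of $W_{n,0}$ and the free abelian
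group on $I$.
\end{lemma}

\begin{proof}
The $b(s)$ are linearly independent, which settles the commutative case. In the
free case, $s\mapsto a(s)s$ defines an automorphism of the abstract free product
fixing $W_{n,0}$. So we may assume that all $a(s)=0$.

Take a non-trivial reduced word in the free product, involving a finite set
$J\subset I$. For each $s\in J$ choose a letter $e(s)$ as in the hypothesis, and
set all other letters of level $n+1$ equal to zero. This is a homomorphism of
formal series which sends $b(s)$ to a non-zero multiple of $e(s)$. Our word
becomes a product $(1+z_1)\cdots(1+z_l)$ with all $z_i\ne0$. Each $z_i$ is a
series in one alphabet, which is either the set of letters of level $\le n$ or a
single letter $e(s)$. Consecutive $z_i$ have different alphabets. Choose a word
$w_i$ occurring in $z_i$. Then $w_1\cdots w_l$ changes alphabet exactly $l-1$
times, so it can arise in the product only by taking $w_i$ from the $i$-th
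factor for every $i$. Its coefficient is therefore non-zero, and the product is
not $1$.
\end{proof}

We call a map $B^l\times(W_{n,0})^m\to W_{n',0}$ \emph{controlled} if for every
$j$ it restricts to a smooth map $B^l\times(W_{n,j})^m\to W_{n',j}$ whose
derivatives of each order $\ge0$ are bounded on bounded sets. Products of spaces
carry the sum of the norms. Sums and composites of controlled maps are
controlled. By \eqref{eq:prod}, so are $ab$, $a*b$ and $\bar a$. A controlled
map restricts to a smooth map $B^l\times(W_n)^m\to W_{n'}$.

\subsection{The group $F$}

Let $1\le c_1\le c_2\le\cdots$ be a sequence, to be chosen later. Put
\[
C_{j,n}=c_nc_{n+1}\cdots c_{n+j},\qquad p_j(x)=\sum_nC_{j,n}\|x_n\|_j,
\]
and let $E=\{x\in\hat W:p_j(x)<\infty\text{ for all }j\}$. This is a separable
Fr\'echet space, and $\|x\|_j\le p_j(x)\le p_{j+1}(x)$. The weight of a word $w$
in $p_j$ is at most $\lambda(w)^{-1}$ times its weight in $p_{j+1}$. Hence $E$
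is nuclear by the Grothendieck--Pietsch criterion.

The level of a product of words is the level of one of the factors, and
$C_{j,n}\ge1$. So \eqref{eq:prod} also holds for the norms $p_j$. Therefore the
series for $\bar a$, $e^a-1$ and $\log(1+a)$ define smooth maps $E\to E$. Thus
$F:=(E,*)$ is a Lie group whose exponential function is a diffeomorphism. Its
Lie algebra $\f$ is $E$ with the commutator bracket.

The weights satisfy $C_{j+1,n}=c_nC_{j,n+1}$. This lets us pay for a step from
level $n$ to level $n+1$ by passing to the next norm.

\begin{lemma}\label{lemma:sum}
Let $S_n:B^3\times(W_{n,0})^2\to W_{n,0}$ be controlled maps, $n\ge1$. There are
numbers $M_n$, depending only on these maps, with the following property. If
$c_n\ge M_n$ for all large $n$, then for every $N\ge1$ the sum
$\sum_{n>N}\Delta_n$, where
\[
\Delta_n(\theta,u)=\big[S_{n+1}(\theta,u_{\le n+1})
-S_{n+1}(\theta,u_{\le n-1})\big]_{n+1},
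\]
is a smooth map $B^3\times E^2\to E$.
\end{lemma}

\begin{proof}
Let $m_n$ bound the derivatives of $S_{n+1}$ of order $\le n$, on the ball of
radius $n$, in each of the norms $\|\cdot\|_j$ with $j\le n$. Put $M_n=2^nm_n$.

For $\zeta=(\theta,u)$ let $|\zeta|_j=\|\theta\|+p_j(u)$, and write
$\zeta^\pm=(\theta,u_{\le n\pm1})$. Then
\[
\|\zeta^\pm\|_j\le|\zeta|_{j+1},\qquad
\|\zeta^+-\zeta^-\|_j=\|u_n\|_j+\|u_{n+1}\|_j\le|\zeta|_{j+1}/C_{j+1,n}.
\]
The derivative $d^k\Delta_n(\zeta)(\eta_1,\dots,\eta_k)$ is the part of level
$n+1$ of
\[
d^kS_{n+1}(\zeta^+)(\eta_1^+,\dots,\eta_k^+)
-d^kS_{n+1}(\zeta^-)(\eta_1^-,\dots,\eta_k^-).
\]
Change the $k+1$ arguments one at a time, using the mean value inequality for
the first one, and multiply by $C_{j,n+1}=C_{j+1,n}/c_n$. For
$n\ge\max(j,k+1,|\zeta|_{j+1})$ this gives
\[
p_j\big(d^k\Delta_n(\zeta)(\eta_1,\dots,\eta_k)\big)
\le\frac{m_n}{c_n}\,\big(|\zeta|_{j+1}+k\big)\prod_{i=1}^k|\eta_i|_{j+1}.
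\]
Here $m_n/c_n\le2^{-n}$ for large $n$. So for each $k\ge0$ the series
$\sum_nd^k\Delta_n$ converges in $E$. It converges uniformly for $p_j$ on every
set where all arguments are bounded in $|\cdot|_{j+1}$. Every point has such a
neighbourhood, so the sum is continuous. When $\zeta$ runs over a segment, the
convergence is uniform for every $p_j$. Hence we may differentiate term by term.
\end{proof}

\section{The Kan replacement over a Lie group $H$}

We first carry out the replacement with compact sets, where only topology is
involved. Then we complete the result to a Lie group.

\subsection{The compact version}\label{sec:compact}

Consider the direct products of groups
\[
T_n=H_0\times W_{n,0},\qquad T_n^\infty=H\times W_n,
\]
each with its own product topology. The inclusions $T_n^\infty\to T_n\to T_{n+1}$
are continuous homomorphisms. For $t=(g,a)$ we write $t+v=(g,a+v)$.

We construct compact sets $K_n\subset T_n$ containing $1$, and homomorphisms
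$h_n:\Gamma_n\to\tP$ on the groups $\Gamma_n$ that they generate, such that
\begin{enumerate}
\item[(A)] no odd letter of level $n$ occurs in an element of $K_n$;
\item[(B)] the projection $\Gamma_n\to W_{n,0}$ is injective;
\item[(C)] $h_n$ is continuous on $K_n$, and $qh_n$ is the projection to $H_0$.
\end{enumerate}
We will have $K_n\subset K_{n+1}$ and $h_{n+1}|_{\Gamma_n}=h_n$. We start with
$K_1=\{1\}$.

A \emph{cell of stage $m$} is a pair of continuous maps
\[
\sigma=(\sigma',\sigma''):S^{k-1}\to T_m^\infty,\qquad \tau:D^k\to\tP
\qquad(k\ge0),
\]
such that $\sigma$ has its image in $K_m$, $\tau$ extends $h_m\sigma$, and
$q\tau$ is a continuous map into $H$. It is then a cell of every later stage.
Along the way we make countable lists $\mathcal C_m$ of cells of stage $m$. The
list $\mathcal C_1$ contains, for each $k\ge0$ and each element of
$\pi_k(\tP)$, one cell with $\sigma=1$ whose $\tau$ represents this element.
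Such cells exist by Lemma \ref{lemma:lift}(b). The $i$-th cell of $\mathcal C_m$
will be attached at the step $n=2^{m-1}(2i-1)\ge m$.

Step $n$ has the form
\[
K_n\subset Z_n\subset Y_n\subset L_n\xrightarrow{\ \iota_n\ }K_{n+1}.
\]

\medskip\noindent\emph{Filling horns.}
Let $Z_n=K_nK_n^{-1}$. This adds the missing edge of each $2$-horn formed by two
elements of $K_n$. The set $Z_n$ is compact, and by (A) its elements involve no
odd letter of level $n$.

\medskip\noindent\emph{Attaching a cell.}
If no cell is due, let $Y_n=Z_n$. If $(\sigma,\tau)$ is due, define
$\hat\sigma:D^k\to T_n^\infty$ by
\[
\hat\sigma(z)=\Big(q\tau(z),\ |z|\,\sigma''(z/|z|)
+(1-|z|)\big(e_{n,1}+\textstyle\sum_{i=1}^kz_ie_{n,2i+1}\big)\Big),
\]
where the term containing $\sigma''$ is $0$ at $z=0$. This is a continuous
extension of $\sigma$. The coefficients of the odd letters of level $n$ show
that it maps the open disc injectively into the complement of $Z_n$. Let
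$Y_n=Z_n\cup\hat\sigma(D^k)$.

Define $r_n:Y_n\to\tP$ by $r_n=h_n$ on $Z_n$ and $r_n\hat\sigma=\tau$. It is
continuous, because the compact Hausdorff space $Y_n$ is a quotient of
$(K_n\times K_n)\sqcup D^k$. It lifts the projection to $H_0$.

\medskip\noindent\emph{Thickening.}
By Lemma \ref{lemma:lift}(a), $r_n$ extends to a continuous lift of the
projection on a neighbourhood of $Y_n$ in $T_n$. By (R2) and the compactness of
$Y_n$, we can choose $\delta_n>0$ and an open neighbourhood $U_n$ of $1$ in $H$,
with compact closure $\overline U_n$ in $H_0$, so that $r_n$ is defined on
\[
L_n=\{(gu,a+v):(g,a)\in Y_n,\ u\in\overline U_n,\ v\in W_{n,1},\
\|v\|_1\le\delta_n\}.
\]
This set is compact in $T_n$. Let $O_n$ consist of the points of $T_n^\infty$
which can be written in this form with $u\in U_n$ and $\|v\|_1<\delta_n$. If
$gu\in H$ and $u\in U_n$, then $g\in H$. Hence $O_n$ is open in $T_n^\infty$. By
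definition,
\begin{equation}\label{eq:thick}
t\in Y_n\cap T_n^\infty,\quad v\in W_n,\quad\|v\|_1<\delta_n
\qquad\Longrightarrow\qquad t+v\in O_n .
\end{equation}

\medskip\noindent\emph{Separating the new points.}
We map $T_n$ into the separable Banach space $B\times W_{n,0}$ by the continuous
injection $\rho\times\id$, and evaluate functions through this map. Choose
continuous linear functionals $\ell_1,\ell_2,\dots$ separating the points of
$B\times W_{n,0}$, and write $\ell^m=(\ell_1,\dots,\ell_m)$. Consider, for all
$m$, the open balls in $\R^m$ with rational centre and radius which miss
$\ell^m(Z_n)$. For each of them choose a smooth function $\chi\ge0$ which is
positive exactly on this ball. List the functions $\chi\circ\ell^m$ as
$\beta_1,\beta_2,\dots$. Each $\beta_i$ has bounded derivatives. It vanishes on
$Z_n$, and so does its first derivative, since $\beta_i\ge0$.

Let $J\subset T_n\setminus Z_n$ be finite and $t\in J$. The set
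$Z_n\cup(J\setminus\{t\})$ is compact, so for some $m$ its image under $\ell^m$
does not contain $\ell^m(t)$. Therefore
\begin{equation}\label{eq:sep}
\text{some $\beta_i$ is positive at $t$ and vanishes on $J\setminus\{t\}$.}
\end{equation}
Choose $\epsilon_i>0$ with
$\epsilon_i\|e_{n+1,2i}\|_i\sup\|d^k\beta_i\|\le2^{-i}$ for $0\le k\le i$. Then
\[
b_n=\sum_i\epsilon_i\beta_i\,e_{n+1,2i},\qquad
f_n(\xi,a)=b_n(\xi,a)+a\,b_n(\xi,a)
\]
are controlled maps on $B\times W_{n,0}$, and their values involve only words of
level $n+1$. Put
\[
\iota_n(g,a)=\big(g,\ a*b_n(\rho(g),a)\big)=\big(g,\ a+f_n(\rho(g),a)\big),
\qquad K_{n+1}=\iota_n(L_n).
\]
The map $\iota_n:L_n\to K_{n+1}$ is a homeomorphism, whose inverse is
truncation. It is the identity on $Z_n$. Thus $K_{n+1}$ is compact, contains
$Z_n$, and satisfies (A).

Let $\Gamma'$ be the free product of $\Gamma_n$ and the free group on
$L_n\setminus Z_n$. In the commutative case take the direct sum with the free
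abelian group instead. Then $\iota_n$ defines a surjection
$\Gamma'\to\Gamma_{n+1}$. Its composite with the projection to $W_{n+1,0}$ is
injective, by (B), \eqref{eq:sep} and Lemma \ref{lemma:magnus}. Hence
$\Gamma_{n+1}\cong\Gamma'$, and (B) holds for $n+1$. We may therefore extend
$h_n$ to a homomorphism $h_{n+1}$ by setting $h_{n+1}(\iota_nt)=r_n(t)$ for
$t\in L_n\setminus Z_n$. The same formula holds for $t\in Z_n$, so
\begin{equation}\label{eq:h}
h_{n+1}\circ\iota_n=r_n\quad\text{on }L_n .
\end{equation}
This gives (C) for $n+1$.

\medskip\noindent\emph{The next list.}
The manifold $O_n$ is a separable ANR, so its homotopy groups are countable. For
each $k\ge1$ and each class in $\pi_{k-1}(O_n,1)$ which $r_n$ sends to the
trivial class, choose a representative $\alpha$. By \eqref{eq:h} and Lemma
\ref{lemma:lift}(b), there is a cell of stage $n+1$ with $\sigma=\iota_n\alpha$.
These cells form $\mathcal C_{n+1}$. This completes step $n$.

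\medskip
Since $\iota_n$ maps $T_n^\infty$ continuously into $T_{n+1}^\infty$, and
$K_{n+1}\subset Z_{n+1}$, we have
\begin{equation}\label{eq:system}
\iota_n(O_n)\subset K_{n+1}\cap T^\infty_{n+1}\subset O_{n+1},\qquad
\iota_{n+1}\iota_n=\iota_n,\qquad r_{n+1}\iota_n=r_n\quad\text{on }O_n .
\end{equation}
Nothing in this subsection depends on the sequence $(c_n)$.

\subsection{The smooth version}

The sets $K_{n+1}$ are graphs, and we use coordinates in which they are flat.
For $\xi\in B$, the equations
\begin{equation}\label{eq:coord}
y_1=x_1,\qquad y_{n+1}=x_{n+1}+f_n(\xi,y_{\le n})
\end{equation}
define a bijection $\Phi^\xi:x\mapsto y$ of $\hat W$, and bijections
$\Phi^\xi_n:x_{\le n}\mapsto y_{\le n}$ of $W_{n,0}$. Both $\Phi^\xi_n(x)$ and
$(\Phi^\xi_n)^{-1}(y)$ are controlled as functions of their two arguments. For
$\theta\in B^3$ and $u=(x,x')\in(W_{n,0})^2$ we get further controlled maps
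\[
D_n(\theta,u)=\Phi_n^{\theta_1}(x)*\overline{\Phi_n^{\theta_2}(x')},\qquad
R_n(\theta,u)=(\Phi_n^{\theta_3})^{-1}\big(D_n(\theta,u)\big).
\]
They commute with truncation. Let $l_n\ge1$ be a Lipschitz constant of $D_n$ on
the ball of radius $n$, for the norm $\|\cdot\|_1$.

Now we choose the weights. Let $M_n$ be large enough for Lemma \ref{lemma:sum}
to apply both to the maps $R_n$ and to the maps
$(\theta,u)\mapsto\Phi_n^{\theta_1}(x)$. We require
\begin{equation}\label{eq:c}
c_n\ge\max(M_n,\ n\,l_n/\delta_n)\qquad\text{for all large }n .
\end{equation}
By a diagonal choice, countably many conditions of this form can be met by one
sequence. This accounts for the last sentence of Theorem \ref{thm:cover}.

Let $\Psi$ be the bijection of $H\times\hat W$ given by $\Psi(g,x)=(g,y)$ with
$y=\Phi^{\rho(g)}(x)$. Define
\[
G_N=\Big\{(g,x)\in H\times E:\ (g,y_{\le N})\in O_N,\
\sum_{n>N}\|x_n\|_1/\delta_n<1\Big\},\qquad G=\bigcup_NG_N .
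\]
By \eqref{eq:c}, $\sum_n\|x_n\|_1/\delta_n$ is a continuous norm on $E$. So
$G_N$ is open in $H\times E$. Equation \eqref{eq:coord} says that
\[
(g,y_{\le n+1})=\iota_n(g,y_{\le n})+x_{n+1}.
\]
Hence \eqref{eq:thick} and \eqref{eq:system} show by induction that
$(g,y_{\le n})\in O_n$ for all $(g,x)\in G_N$ and $n\ge N$. It follows that
$G_N\subset G_{N+1}$ and that
\begin{equation}\label{eq:G}
G=\{(g,x)\in H\times E:\ (g,y_{\le n})\in O_n\text{ for all large }n\}.
\end{equation}

\begin{prop}\label{prop:group}
The set $\Psi(G)$ is a subgroup of $H\times F$. With the induced group
structure, the open set $G\subset H\times E$ is a Lie group. The homomorphism
$\Psi:G\to H\times F$ is smooth, and its derivative at the neutral element
$(1,0)$ is the identity of $\h\times E$.
\end{prop}

\begin{proof}
Since $1\in Z_n$ for all $n$, we have $\Psi(1,0)=(1,0)$ and $(1,0)\in G$. Take
two points $(g,x)$ and $(g',x')$ of $G_N$, and put
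\[
\theta=\big(\rho(g),\rho(g'),\rho(gg'^{-1})\big),\qquad u=(x,x').
\]
By (R3), $\theta$ depends smoothly on $(g,g')$. In the group $H\times\hat W$ we
have
\[
\Psi(g,x)\Psi(g',x')^{-1}=\Psi(gg'^{-1},x''),
\qquad\text{where }x''_{\le n}=R_n(\theta,u_{\le n}).
\]

Let $n>N$. The points $t=\iota_{n-1}(g,y_{\le n-1})$ and
$t'=\iota_{n-1}(g',y'_{\le n-1})$ lie in $K_n\cap T_n^\infty$, where $f_n$
vanishes. So \eqref{eq:coord} gives
\begin{equation}\label{eq:t}
\big(g,\Phi_{n+1}^{\theta_1}(x_{\le n-1})\big)
=\big(g,\Phi_n^{\theta_1}(x_{\le n-1})\big)=t,
\end{equation}
and likewise for $t'$. Therefore
\begin{equation}\label{eq:tt}
\big(gg'^{-1},D_{n+1}(\theta,u_{\le n-1})\big)
=\big(gg'^{-1},D_n(\theta,u_{\le n-1})\big)=tt'^{-1}\in Z_n .
\end{equation}
A point of $Z_n$ has no part of level $n+1$, and $f_n$ vanishes at it. Hence
$[R_{n+1}(\theta,u_{\le n-1})]_{n+1}=0$. With $\Delta_n$ formed from the maps
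$R_n$ as in Lemma \ref{lemma:sum}, we conclude that
\[
x''=R_{N+1}(\theta,u_{\le N+1})+\sum_{n>N}\Delta_n(\theta,u).
\]
By that lemma, $x''$ lies in $E$ and is a smooth function on $G_N\times G_N$.

Next, \eqref{eq:tt} gives $(gg'^{-1},D_n(\theta,u_{\le n}))=tt'^{-1}+v$, where
$v=D_n(\theta,u_{\le n})-D_n(\theta,u_{\le n-1})$. If
$n>\|\theta\|+p_1(u)$ and $n$ is large enough for \eqref{eq:c}, then
\[
\|v\|_1\le l_n\|u_n\|_1\le l_n\,p_1(u)/c_n<\delta_n .
\]
By \eqref{eq:thick} and \eqref{eq:G}, the point $(gg'^{-1},x'')$ lies in $G$.
Thus $\Psi(G)$ is a subgroup of $H\times\hat W$, and division is a smooth map
$G\times G\to G$. So $G$ is a Lie group.

By \eqref{eq:t} we also have $[\Phi^{\theta_1}_{n+1}(x_{\le n-1})]_{n+1}=0$ for
$n>N$. Lemma \ref{lemma:sum} then shows in the same way that $y$ lies in $E$ and
is a smooth function on $G_N$. Finally, $f_n$ and its first derivative vanish at
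$(\rho(1),0)$. By \eqref{eq:coord}, the derivative of $y_n$ at $(1,0)$ is the
projection to $V_n$. Hence $d\Psi(1,0)$ is the identity.
\end{proof}

This proves part (i) of Theorem \ref{thm:cover}. In the commutative case
$F=(E,+)$ and $H$ is trivial, so $G$ is commutative.

\section{Connectedness}

In this section we compute the homotopy type of $G$. The passage from the sets
$O_n$ to $G$ only adds convex directions, and the cells were attached so that
the $O_n$ approximate $\tP$.

\begin{proof}[Proof of Theorem \ref{thm:cover}(ii)]
Define an embedding $\kappa_n:O_n\to G_n$ by
\[
\kappa_n(g,a)=\big(g,(\Phi_n^{\rho(g)})^{-1}(a)\big).
\]
By \eqref{eq:coord} and \eqref{eq:system} we have $\Psi\kappa_n=\iota_n$, and
hence $\kappa_{n+1}\iota_n=\kappa_n$. The set $G_n$ is the product of
$\kappa_n(O_n)$ and a convex set in the coordinates $x_{n+1},x_{n+2},\dots$. So
$\kappa_n:O_n\to G_n$ is a homotopy equivalence.

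Let $X^n\subset\Sing G$ be the image of $\Sing O_n$ under $\kappa_n$. Then
$X^n\subset X^{n+1}$, and we put $X=\bigcup_nX^n$. Every compact subset of $G$
lies in one of the open sets $G_n$. Therefore $X\to\Sing G$ is a weak
equivalence, and $\pi_k(X)=\colim_n\pi_k(O_n)$.

Let $\alpha,\alpha'$ be singular simplices of $O_n$ of the same dimension. Their
pointwise quotient $\alpha''=(\iota_n\alpha)(\iota_n\alpha')^{-1}$ takes values
in $Z_{n+1}\cap T_{n+1}^\infty\subset O_{n+1}$, where $\iota_{n+1}$ is the
identity. Applying $\Psi$, we see that
\[
(\kappa_n\alpha)(\kappa_n\alpha')^{-1}=\kappa_{n+1}\alpha''.
\]
Thus $X$ is a simplicial subgroup of $\Sing G$. By \eqref{eq:system}, the rule
$\kappa_n\alpha\mapsto r_n\alpha$ defines a simplicial map $r:X\to\Sing\tP$. It
is a homomorphism, since \eqref{eq:h} gives
\[
r_{n+1}\alpha''=h_{n+1}\alpha''=(r_n\alpha)(r_n\alpha')^{-1}.
\]

We claim that the homomorphisms $\pi_k(X)\to\pi_k(\tP)$ are bijective for all
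$k\ge0$. An element of $\pi_k(\tP)$ is represented by the map $\tau$ of a cell
in $\mathcal C_1$. Suppose that this cell is attached at step $n$. By
\eqref{eq:thick}, $\hat\sigma$ is a map $(D^k,S^{k-1})\to(O_n,1)$, and
$r_n\hat\sigma=\tau$. This proves surjectivity.

An element of the kernel is represented by a sphere $\kappa_m\alpha$ such that
$r_m\alpha$ is null-homotopic. We may take $\alpha$ to be one of the
representatives used for $\mathcal C_{m+1}$. The cell with
$\sigma=\iota_m\alpha$ is attached at some step $n>m$. Then $\hat\sigma$
contracts $\iota_m\alpha$ in $O_n$, and $\kappa_n\iota_m\alpha=\kappa_m\alpha$.
This proves injectivity.

We have obtained weak equivalences of simplicial groups
\[
\Sing G\longleftarrow X\longrightarrow\Sing\tP\longleftarrow\Sing P .
\]
They commute with the maps to $\Sing H_0$, because $qr_n$ is the projection. As
$\pi_k(H)=\pi_k(H_0)$, this proves (ii).
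\end{proof}

\section{Lie III theorem}

\begin{proof}[Proof of Theorem \ref{thm:lie3}]
Apply Theorem \ref{thm:cover} with $P$ trivial. We get a weakly contractible Lie
group $G$ with Lie algebra $\h\times\f$. It acts smoothly on $\fa$ through
$G\to H$. Pull $\omega$ back to $\h\times\f$. The extension defined by this
cocycle is $\hat\h\times\f$, and by Theorem \ref{thm:neeb} it is the Lie algebra
of a Lie group $\hat G$. This group is a principal $\fa$-bundle over $G$, so it
is weakly contractible. It is metrizable, being a first countable Hausdorff
group. Hence it is an ANR, and therefore contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notenl}]
Let $r=1$ or $r=\infty$, and let $H=C^r(S^1,SU(2)\times SU(2))$. This is a
Rellich group by Example \ref{ep:rellich}. Let $\hat\h$ be the central extension
of $\h$ by $\R$ with cocycle
\[
\omega(\xi,\eta)=\int_{S^1}\operatorname{tr}(\xi_1\,d\eta_1)
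+\sqrt2\int_{S^1}\operatorname{tr}(\xi_2\,d\eta_2).
\]
For $r=1$ this is the example of van Est and Korthagen. For both values of $r$,
the algebra $\hat\h$ is locally exponential and its period group is a non-zero
multiple of $\Z+\sqrt2\,\Z$. So it is not enlargeable (see \cite{ek} and
\cite[Sections IV.2 and VI.1]{neeb06}).

The product $\hat\h\times\f$ is locally exponential, because both factors are.
It is not enlargeable by Theorem \ref{thm:sub}, and it is integrable by Theorem
\ref{thm:lie3}. For $r=\infty$ it is a nuclear Fr\'echet space. The case $r=1$
gives the second assertion.
\end{proof}

\begin{remark}[on the factor $\f$]\label{rk:sharp}
A Lie group modelled on a Banach space is locally exponential. Hence for $r=1$
the algebra $\hat\h$ above is not integrable, and by Theorem \ref{thm:sub}
neither is its product with any Banach--Lie algebra. So Theorem \ref{thm:lie3}
needs a factor $\f$, and this factor cannot be a Banach space.

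In Theorem \ref{thm:cover}, $\f$ cannot in general be commutative. Suppose that
$G$ is simply connected with Lie algebra $\mathfrak{su}(2)\times\fa$, where
$\fa$ is a commutative Fr\'echet Lie algebra. The two projections integrate to
homomorphisms $\mu:G\to SU(2)$ and $\nu:G\to\fa$, since the targets are regular
\cite[Theorem 8.1]{milnor84}. The map $\mu$ is onto and has smooth local
sections. The commutator map of $SU(2)$ is onto, so it has a regular point.
Lifting the two entries of a commutator, we obtain a local section $s$ of $\mu$
with $\nu s=0$. After a left translation we have $s(1)=1$. Then $s$ pulls the
Maurer--Cartan form of $G$ back to that of $SU(2)$, so it is a local
homomorphism. As $SU(2)$ is simply connected, $s$ extends to a global section.
Thus $\pi_3(G)\ne0$.
\end{remark}

\section{Examples}

We end with three applications. The last one proves Theorem \ref{thm:comm}.

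\begin{ep}[Current algebras]
Let $M$ be a closed oriented manifold of dimension $m\ge1$, and let $\fk$ be a
finite dimensional Lie algebra with an invariant symmetric form
$\langle\,,\rangle$. Each closed $(m-1)$-form $\alpha$ on $M$ gives a cocycle
\[
\omega_\alpha(\xi,\eta)=\int_M\langle\xi,d\eta\rangle\wedge\alpha
\]
on $\h=C^\infty(M,\fk)$. Theorem \ref{thm:lie3} integrates all the algebras
$(\R\oplus_{\omega_\alpha}\h)\times\f$ with a single $\f$. No integrality
condition is placed on $\alpha$ or on $\langle\,,\rangle$, and the central
subgroup is $\R$ in every case.
\end{ep}

\begin{ep}[Higher connected covers]
Let $H$ be a Rellich group. Its homotopy groups are countable. So $\Sing H$ has
a countable simplicial subgroup whose inclusion is a weak equivalence: start
with representatives of all homotopy classes, and repeatedly adjoin simplices
which kill the kernels on homotopy groups. In this subgroup, take the simplices
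whose faces of dimension $\le k$ are all constant at $1$. They form a countable
simplicial group, and its realization $P\to H$ is the $k$-connected cover
\cite[\S8]{may}.

Theorem \ref{thm:cover} now gives $k$-connected Lie groups $H\langle k\rangle$
with smooth homomorphisms to $H$ which are isomorphisms on $\pi_i$ for $i>k$.
All of them have the same Lie algebra $\h\times\f$. For $k=2$ this is the
counterpart, among manifolds, of the $2$-connected covers by \'etale stacks in
\cite{zhu}. For $H=\mathrm{Spin}(n)$ and $k=3$ it is a string group. A Fr\'echet
string group was constructed before in \cite{nsw}. The feature of ours is that
$\mathfrak{so}(n)$ is a direct factor of its Lie algebra.
\end{ep}

\begin{ep}[Commutative groups; proof of Theorem \ref{thm:comm}]
Let $A_1,A_2,\dots$ be countable abelian groups. Under the Dold--Kan
correspondence, the chain complex with $A_k$ in degree $k$ and zero differential
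gives a countable simplicial abelian group. Its realization $P$ is weakly
equivalent to $\prod_kK(A_k,k)$. The commutative case of Theorem \ref{thm:cover}
gives a commutative Lie group $G$ weakly equivalent to $P$. By construction $G$
is an open subset of the nuclear Fr\'echet space $E$.

Conversely, let $G$ be a connected commutative separable Fr\'echet Lie group. It
is a separable ANR, so its homotopy groups are countable. Its singular complex
is a connected simplicial abelian group. By Moore's theorem \cite[\S24]{may},
this is weakly equivalent to a product of Eilenberg--Mac\,Lane spaces. This
proves Theorem \ref{thm:comm}.

In particular, one commutative nuclear Fr\'echet Lie algebra has, for every
$n\ge1$, a commutative integration of type $K(\Z,n)$. For $n\ge2$ these groups
cannot be regular, by \cite{mt,gl}.
\end{ep}

\end{document}
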